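\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\RN}{\mathbb R^N}
\newcommand{\Sp}{\mathbb S}
\newcommand{\T}{\mathcal T}
\newcommand{\Y}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\delta}
\newcommand{\ls}{\lessapprox}
\newcommand{\Or}{O(\rho^\infty)}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf Arbitrarily large singular solutions of a critical elliptic system with repulsive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For two Schr\"odinger equations with critical exponent and attractive coupling, isolated singularities of positive solutions obey the theory of Caffarelli, Gidas and Spruck. We prove that this theory breaks down under repulsion. For every negative coupling constant if $N=4$, for all weak repulsion if $N\ge5$, and for all strong repulsion if $N=3$, there are positive solutions that exceed any prescribed growth near the singularity. They are not asymptotically radial, and their Pohozaev invariant is zero. The Kelvin transform turns them into positive entire solutions of arbitrarily fast growth. In dimension four the theory therefore holds if and only if the coupling constant is nonnegative.
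\end{abstract}

\section{Introduction}

This paper concerns the isolated singularity of the critical system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=\mu_1u^{2^*-1}+\beta u^{\frac{2^*}2-1}v^{\frac{2^*}2}&\text{in }\RN\setminus\{0\},\\
-\Delta v=\mu_2v^{2^*-1}+\beta v^{\frac{2^*}2-1}u^{\frac{2^*}2}&\text{in }\RN\setminus\{0\},\\
u,v>0,\quad u,v\in C^2(\RN\setminus\{0\}),
\end{cases}
\end{equation}
where $N\ge3$, $2^*=\frac{2N}{N-2}$, $\mu_1,\mu_2>0$ and $\beta\in\R$. For $N=4$ this is the cubic system used to model binary condensates, in which $\beta>0$ describes attraction and $\beta<0$ repulsion.

Three properties are expected of a solution. Let $\bar u,\bar v$ be the spherical averages, and let
\begin{align*}
K(u,v)=\int_{\partial B_r}\Big[&\frac{N-2}2(uu_\nu+vv_\nu)-\frac r2(|\nabla u|^2+|\nabla v|^2)+r(u_\nu^2+v_\nu^2)\\
&+\frac r{2^*}\big(\mu_1u^{2^*}+\mu_2v^{2^*}+2\beta(uv)^{\frac{2^*}2}\big)\Big]d\sigma
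\end{align*}
be the Pohozaev invariant, which does not depend on $r$. The properties are:
\begin{itemize}
\item[(P1)] $u+v=O(|x|^{\frac{2-N}2})$ as $x\to0$;
\item[(P2)] $u/\bar u\to1$ and $v/\bar v\to1$ as $x\to0$;
\item[(P3)] if $K(u,v)=0$, then the singularity is removable.
\end{itemize}
They originate in the following classical result, which settles the case $\beta=0$.

\medskip\noindent{\bf Theorem A.} (\cite{CGS}) {\it A positive solution of $-\Delta u=u^{2^*-1}$ in a punctured ball satisfies $u=O(|x|^{\frac{2-N}2})$ and $u=(1+O(|x|))\bar u$. Its Pohozaev invariant is nonpositive, and vanishes exactly when the singularity is removable.}

\medskip Chen and Lin carried this over to attractive coupling.

\medskip\noindent{\bf Theorem B.} (\cite{CL}) {\it If $\beta>0$, every singular solution of \eqref{sys} is radial, satisfies {\rm(P1)}, and has $K(u,v)<0$.}

\medskip Chen, Yang and Yu \cite{CYY} have since proved (P1) and (P2) in a punctured ball for all $\beta>0$. Chen, Wei and Yang \cite{CWY} found radial solutions with quasiperiodic profiles when $N=4$. See \cite{COS,GKS} for the rotation invariant system. The symmetry results in these works come from moving planes or spheres, and so they use cooperativity.

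For $\beta<0$ the existing work deals mainly with solutions of finite energy. Entire solutions were obtained variationally in \cite{CP}. Solutions made of one bubble and a polygon of smaller bubbles were studied in \cite{GLW}, in \cite{CMP} for $N=4$ and small $|\beta|$, and in \cite{FMP} for $N=3$ and large $|\beta|$; see \cite{CDMP} for weakly competing bubbles in higher dimensions. Finite towers of bubbles in a perforated domain of $\R^4$ appear in \cite{PST}. This leaves a basic question: {\it is cooperativity needed for {\rm(P1)--(P3)}, or only for their proofs?} Our main result shows that all three properties fail, and that no upper bound of any kind can replace (P1).

\begin{theorem}\label{th1}
Let $N\ge3$ and $\mu_1,\mu_2>0$. There is $\beta_0=\beta_0(N,\mu_1,\mu_2)>0$ with the following property. Assume that
\begin{equation}\label{H}
\begin{cases}\beta<-\beta_0&\text{if }N=3,\\ \beta<0&\text{if }N=4,\\ -\beta_0<\beta<0&\text{if }N\ge5.\end{cases}
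\end{equation}
Then for every continuous $\varphi:(0,1]\to(0,\infty)$, system \eqref{sys} has a solution with
$$\limsup_{x\to0}\frac{u(x)}{\varphi(|x|)}=\limsup_{x\to0}\frac{v(x)}{\varphi(|x|)}=+\infty,\qquad \bar u+\bar v\le C|x|^{2-N},\qquad K(u,v)=0.$$
The Kelvin transform of this solution is smooth and positive in $\RN$.
\end{theorem}

The choice $\varphi(r)=r^{2-N}$ violates (P1), (P2) and (P3) at once. Together with Theorems A and B, this gives a sharp statement in dimension four.

\begin{corollary}
Let $N=4$. Each of {\rm(P1)}, {\rm(P2)}, {\rm(P3)} holds for all solutions of \eqref{sys} if and only if $\beta\ge0$.
\end{corollary}

When $\beta>0$, all positive entire solutions are multiples of a standard bubble \cite{ChenLi,GL}. The Kelvin transform gives the opposite picture under repulsion.

\begin{corollary}
Assume \eqref{H}. For every continuous $\psi:[1,\infty)\to(0,\infty)$, the system has a smooth positive solution in $\RN$ such that both $u/\psi(|x|)$ and $v/\psi(|x|)$ are unbounded as $|x|\to\infty$.
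\end{corollary}

For the scalar equation, singular solutions violating (P1) have been produced by designing a variable coefficient \cite{TZ}, or a background metric in dimensions $N\ge30$ \cite{HJWXZ}. In Theorem \ref{th1} the system is autonomous and conformally invariant, and it does not depend on $\varphi$.

Our second result shows that some restriction on $\beta$ is necessary when $N\ge5$. The reason is the formation of dead cores, a phenomenon studied for such systems in \cite{TVY}.

\begin{theorem}\label{th2}
If $N\ge5$ and $-\beta$ is sufficiently large in terms of $N,\mu_1,\mu_2$, then \eqref{sys} has no solution.
\end{theorem}

We do not treat weak repulsion for $N=3$, or the intermediate range of $\beta$ for $N\ge5$.

The solutions of Theorem \ref{th1} are infinite trees of bubbles, in which adjacent bubbles belong to different components. Adjacent bubbles repel, and bubbles two steps apart attract. If $\e$ measures the interaction along an edge, equilibrium requires $|\beta|\e^{\frac2{N-2}}\log\frac1\e$ to be comparable with a weighted sum of the interactions along the neighbouring edges. Under \eqref{H} this can be arranged with all interactions small. Such a tree carries no Pohozaev flux, so a branch may end freely, and long branches produce arbitrarily high peaks.

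The use of balanced configurations of bubbles goes back to Schoen \cite{Schoen}; see also \cite{MP}. The use of polygons, and the balance of repulsion against attraction for one generation of bubbles, come from \cite{GLW,CMP,FMP}. What is needed here is a construction that is uniform in the depth of the tree.

Section 2 describes the trees and Section 3 sets up a projected problem. Section 4 computes its Lagrange multipliers from the Pohozaev identity. Theorem \ref{th1} is proved in Section 5 and Theorem \ref{th2} in Section 6.

\section{Trees of bubbles}

Let $\beta<0$ and put
$$\dd=\frac{N-2}2,\quad p=\frac N{N-2},\quad\gamma=\frac{N(N-2)}4,\quad\gamma'=(2p-1)\gamma.$$
After multiplying $u,v$ by constants, the system reads
\begin{equation}\label{ns}
-\Delta u_i+\beta_iu_{i'}^pu_i^{p-1}=\gamma u_i^{2p-1},\qquad i=1,2,\quad i'=3-i,
\end{equation}
where $\beta_i/|\beta|>0$ depends only on $N,\mu_1,\mu_2$.

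Let $\T$ be a finite tree with root $o$ and at least one edge. We write $a^-$ for the parent of $a$, $a\sim b$ for adjacency, and $d(a,b)$ for the distance in $\T$. Descendants and ancestors are always proper. Let $\T_1$ and $\T_2$ be the sets of vertices at even and at odd distance from $o$. Every $a\ne o$ carries a position $y_a\in\RN$ and a number $\e_a\in(0,1)$. We set $\e_o=\max_{a\sim o}\e_a$, $\ell_a=\log(1/\e_a)$, $\xi_o=0$, $\la_o=1$ and
$$\xi_a=\xi_{a^-}+\la_{a^-}y_a,\qquad\la_a=\la_{a^-}(1+|y_a|^2)\e_a^{1/\dd},$$
$$U_a(x)=\Big(\frac{2\la_a}{\la_a^2+|x-\xi_a|^2}\Big)^\dd,\qquad W_i=\sum_{a\in\T_i}U_a.$$
Thus $-\Delta U_a=\gamma U_a^{2p-1}$.

\begin{definition}
Fix $\Lambda\ge2$. The tree is \emph{admissible} if $|y_a|\le\Lambda$ for all $a\neq o$ and the following holds.

{\rm(I)} Case $N=4$. With $\ell_0=\min_a\ell_a$, each vertex $a$ has at most $\ell_0$ children, their positions are at least $1/\ell_a$ apart, and $\e_b\le\ell_a^2\e_a$ for $b\sim a$. We put $\rho_a=\ell_a^{-5}$.

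{\rm(II)} Case $N\ne4$. There is $\be=e^{-\ell_0}$ with $|\beta|\be^{\,p-2}\ell_0=1$. Each vertex $a$ has at most $\Lambda$ children, their positions are at least $1/\Lambda$ apart, and $\Lambda^{-1}\le\e_a/\be\le\Lambda$. We put $\rho_a=1/\log\ell_0$.
\end{definition}

In (II), large $\ell_0$ means large $|\beta|$ if $N=3$ and small $|\beta|$ if $N\ge5$.

Throughout Sections 2--4 the tree is admissible and $\ell_0$ is large. {\it All estimates are uniform in the tree and in the vertex.} Constants $C$ depend only on $N,\mu_1,\mu_2,\Lambda$, and on $\beta$ if $N=4$. Constants $C_*$, and those implicit in $\asymp$, are also independent of $\Lambda$. The symbol $o(1)$ refers to $\ell_0\to\infty$.

When a vertex $a$ is fixed we abbreviate $\e,\ell,\rho$ for $\e_a,\ell_a,\rho_a$. We write $A\ls B$ for $A\le\rho^{-C}B$. We write $\Or$ for a quantity that, for each $m$, is bounded by $\rho^m$ when $\ell_0$ is large. Note that $\e^s=\Or$ for $s>0$, and that $1/\ell_0=\Or$ in case (II). For $b\sim a$ we have $\e_b\ls\e_a\ls\e_b$ and $\ell_b/\ell_a=1+o(1)$.

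Let $\Sp$ be the unit sphere of $\R^{N+1}$, with points $\theta=(\theta',\theta^0)$ and north pole $\mathsf n$, and let $\pi(y)=(2y,|y|^2-1)/(1+|y|^2)$. In the \emph{chart of $a$} we identify $x$ with $\pi((x-\xi_a)/\la_a)$, and we divide functions by $U_a$, right-hand sides by $U_a^{2p-1}$ and potentials by $U_a^{2p-2}$. Then $-\Delta$ becomes $P=-\Delta_\Sp+\gamma$, and $U_a$ becomes $1$. We denote the inverse of either operator by $G$. Integrals of expressions of degree $2p$ are the same in all charts and in $\RN$. All equations below are posed on the whole sphere.

For $a\ne b$ let
$$q_{ab}=\Big(\frac{\la_a\la_b}{\la_a^2+\la_b^2+|\xi_a-\xi_b|^2}\Big)^\dd,$$
so that $q_{aa^-}=(1+o(1))\e_a$. We use the standard estimates
\begin{equation}\label{std}
\int U_a^{2p-1}U_b\asymp q_{ab},\qquad\int U_a^pU_b^p\asymp q_{ab}^p\log(1/q_{ab}).
\end{equation}
Put $\theta_{ab}=\pi(y_b)$ if $b$ is a child of $a$, and $\theta_{ab}=\mathsf n$ if $b=a^-$. A direct computation in the chart of $a$ gives
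\begin{equation}\label{prof}
U_b\le Cq_{ab}\big(q_{ab}^{1/\dd}+|\theta-\theta_{ab}|\big)^{2-N}\qquad(b\sim a).
\end{equation}
Finally, let $A_a=\{2\Lambda\la_a\le|x-\xi_a|\le3\Lambda\la_a\}$.

\begin{lemma}\label{geo}
{\rm(1)} For fixed $s>0$ and $1\le m\le4$, we have $\sum_{b:\,d(a,b)\ge m}q_{ab}^s\ls\e_a^{ms}$.

{\rm(2)} Suppose that the path from $a$ to $c\ne a$ starts with $b$. In the chart of $a$, the cap of radius $\rho/8$ about $\theta_{ab}$ contains $A_c$, and $U_c\ls q_{ac}$ outside this cap.

{\rm(3)} For any vertex $a$, we have $W_i^{2p-1}\le\rho_a^{-C}\sum_{b\in\T_i}U_b^{2p-1}$ everywhere.

{\rm(4)} If $N\ne4$, then
$$W_{i'}^pW_i^{p-1}\le C\sum_{b\in\T_i}\sum_{c\sim b}U_c^pU_b^{p-1},\qquad|\beta|\,G(U_c^pU_b^{p-1})\le C\ell_0^{-1}U_b\quad(c\sim b).$$
\end{lemma}

\begin{proof}
The descendants of $b$ have their centres within $\frac32\Lambda\la_b$ of $\xi_b$. Hence, if $a$ and $c$ descend from distinct children of a vertex $b$, or are such children, then
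\begin{equation}\label{sep}
|\xi_a-\xi_c|\ge\rho_b\la_b.
\end{equation}
In that case $q_{ac}\le(\rho_b^{-2}\la_a\la_c/\la_b^2)^\dd$. If $c$ descends from $a$, then $q_{ac}\le(\la_c/\la_a)^\dd$. So $q_{ac}$ is always bounded by a product with one factor $\rho_b^{-C}\e_b$ for each step of the path from $a$ to $c$, where $b$ is the vertex at which the step begins. The sum of the $s$-th powers of these factors over all steps from $b$ is at most $\rho_b^{-C}\e_b^s\le\frac12$. This proves (1).

If $b$ is a child of $a$, then $A_c\subset B(\xi_b,C\la_b)$ and $q_{ac}\ge C^{-1}(\la_c/\la_a)^\dd$, and (2) follows from the formula for $U_c$. If $b=a^-$, then by \eqref{sep} both $\la_c+|\xi_c-\xi_a|$ and $\operatorname{dist}(\xi_a,A_c)$ are at least $\frac12\rho_b\la_b$. This is much larger than $\la_a/\rho$. Outside the cap we have $|x-\xi_a|\le C\la_a/\rho$. There $U_c(x)\le CU_c(\xi_a)\le Cq_{ac}\la_a^{-\dd}$ and $\la_a^{-\dd}\ls U_a(x)$, which proves (2).

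The caps in (2) are disjoint, so $\min\{U_b,U_c\}\le e^{-\ell_0/2}U_a$ for distinct neighbours $b,c$ of any vertex $a$. Given $x$, let $a$ maximize $U_a(x)$. Along any path $a,b_1,b_2,\dots$ we obtain inductively $U_{b_{j+1}}(x)\le e^{-\ell_0/2}U_{b_j}(x)$ for $j\ge1$. Thus, if $a\in\T_j$,
$$W_j(x)\le2U_a(x),\qquad W_{j'}(x)\le2\sum_{b\sim a}U_b(x).$$
The bound on the number of neighbours now gives (3) and the first half of (4). Finally, in the chart of $b$, \eqref{prof} and rearrangement give
$$G(U_c^p)\le Cq_{bc}^p\int_0^\infty r\,(q_{bc}^{1/\dd}+r)^{-N}dr\le Cq_{bc}^{p-2},$$
and $|\beta|q_{bc}^{p-2}\le C/\ell_0$.
\end{proof}

\section{A projected problem}

Fix a smooth radial function $\eta\ge0$, $\eta\not\equiv0$, supported in $\{2\Lambda\le|y|\le3\Lambda\}$, and regard it as a function on $\Sp$. For $\alpha_a=(\alpha_a',\alpha_a^0)\in\RN\times\R$, let $h_a$ be the right-hand side which equals $\eta\,\alpha_a\cdot\theta$ in the chart of $a$. It is supported in $A_a$. We consider
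\begin{equation}\label{proj}
-\Delta u_i+\beta_iu_{i'}^pu_i^{p-1}=\gamma u_i^{2p-1}+\sum_{a\in\T_i}h_a.
\end{equation}

Let $\tau=\tau(N,\Lambda)>0$ be small. Let $\mathcal X$ be the closed convex set of all $((f_a)_{a\in\T},\hat w_1,\hat w_2)$ such that $\|f_a\|_{L^N(\Sp)}\le\tau$, the $\hat w_i$ are continuous on $\RN\cup\{\infty\}$, $0\le\hat w_i\le2$, and $\hat w_i\ge\frac12$ if $N\ne4$. For an element of $\mathcal X$ put
$$w_i=\hat w_iW_i,\qquad V_i=\beta_iw_{i'}^pw_i^{p-2}\quad(V_i=\beta_iw_{i'}^2\text{ if }N=4).$$
Let $g_a$ be the right-hand side which equals $\gamma+f_a$ in the chart of $a$, and set
$$z_a=(-\Delta+V_i)^{-1}g_a\quad(a\in\T_i),\qquad u_i=\sum_{a\in\T_i}z_a.$$
For $a\in\T_i$ we define, in the chart of $a$,
$$\phi_a=Gf_a,\qquad R_a=u_i-1-\phi_a,\qquad D_a=\sum_{b\in\T_i\setminus\{a\}}U_b+G(V_i),$$
$$E_a=\gamma\chi_a(u_i)_+^{2p-1}-\gamma-\gamma'\phi_a,\qquad\chi_a=U_a^{2p-1}\Big/\sum_{b\in\T_i}U_b^{2p-1}.$$

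\begin{lemma}\label{basic}
We have $|z_a|\le2U_a$, and $u_i\ge W_i/2$ if $N\ne4$. In the chart of $a\in\T_i$,
\begin{gather}
\int V_i\ls\e^2,\qquad|\{D_a>t\}|\ls(\e^2/t)^p\quad(t>0),\label{weak}\\
|R_a|\le2D_a,\qquad|z_a-1-\phi_a|\le2D_a,\label{RD}\\
|E_a|\le C\phi_a^2+\rho^{-C}\min\{1,D_a\},\qquad|E_a-\gamma'R_a|\le C\phi_a^2+\rho^{-C}D_a^{\frac{1+p}2}.\label{E}
\end{gather}
\end{lemma}

\begin{proof}
Since $V_i\ge0$ and $G$ maps $L^N(\Sp)$ into $L^\infty(\Sp)$, we have $|z_a|\le G|g_a|\le(1+C\tau)U_a\le2U_a$. Moreover $z_a=U_a(1+\phi_a)-G(V_iz_a)$, which gives \eqref{RD}. If $N\ne4$, Lemma \ref{geo}(4) yields
\begin{equation}\label{kato}
G(V_iW_i)\le C\ell_0^{-1}W_i,
\end{equation}
and hence $u_i\ge W_i/2$.

In the chart of $a$, $\int V_i$ is the invariant integral $\int V_iU_a^2$. If $N=4$, then by \eqref{std} and Lemma \ref{geo}(1),
\begin{equation}\label{L2}
\|W_{i'}U_a\|_2\le C\sum_{b\sim a}q_{ab}\sqrt{\log(1/q_{ab})}+C\sum_{d(a,b)\ge3}q_{ab}^{1/2}\ls\e,
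\end{equation}
so $\int V_iU_a^2\ls\e^2$. If $N\ne4$, we bound $V_iU_a^2$ by $V_iW_iU_a$ and use Lemma \ref{geo}(4). The terms with $b=a$ contribute at most $C|\beta|\be^p\ell_0=C\be^2$. The others contribute
\begin{equation}\label{far}
|\beta|\sum_{b\in\T_i\setminus\{a\}}\sum_{c\sim b}\int U_c^pU_b^{p-1}U_a\le\frac C{\ell_0}\sum_{b\in\T_i\setminus\{a\}}q_{ab}=\e^2\Or,
\end{equation}
where we used $U_a=\gamma G(U_a^{2p-1})$ and the symmetry of $G$. Thus $\int V_i\ls\e^2$ in both cases. It follows that $D_a$ is the image under $G$ of a function with $L^1$ norm $\ls\e^2$. Since $G$ maps $L^1$ into weak $L^p$, \eqref{weak} follows.

Where $D_a\le\frac18$ we have $\frac12\le u_i\le\frac32$ and $1-\chi_a\le D_a^{2p-1}$. There \eqref{E} follows from Taylor's formula, because $\frac{1+p}2\le\min\{2,2p-1\}$. Where $D_a>\frac18$, it follows from the bound $|E_a|\ls1$ given by Lemma \ref{geo}(3).
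\end{proof}

The kernel of $P-\gamma'$ is spanned by the coordinate functions. So there are a unique $\alpha_a\in\R^{N+1}$ and a unique $\tilde\phi_a$ orthogonal to the kernel such that
$$(P-\gamma')\tilde\phi_a=E_a+\eta\,\alpha_a\cdot\theta.$$
They satisfy $|\alpha_a|+\|\tilde\phi_a\|_1\le C\|E_a\|_1$ and $\|P\tilde\phi_a\|_N\le C\|E_a\|_N$. Define
$$\Phi\big((f_a),\hat w_1,\hat w_2\big)=\big((P\tilde\phi_a),\,(u_1)_+/W_1,\,(u_2)_+/W_2\big).$$
By \eqref{weak} and \eqref{E},
\begin{equation}\label{self}
\|P\tilde\phi_a\|_N\le C\|f_a\|_N^2+\rho^{-C}\e^{2/N}.
\end{equation}
Hence $\Phi$ maps $\mathcal X$ into itself. The tree is finite, and the $u_i$ and $\phi_a$ are bounded in $W^{2,N}(\Sp)$. Therefore $\Phi$ and the $\alpha_a$ are continuous and $\Phi$ is compact. This remains true jointly in the parameters $(y_a,\e_a)$ when these range over a compact admissible set.

Let $\Omega_a(t)$ be the complement, in the chart of $a$, of the caps of radius $t\rho$ about the points $\theta_{ab}$, $b\sim a$. Note that $\operatorname{supp}\eta$ lies in the interior of $\Omega_a(1)$.

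\begin{lemma}\label{fix}
At a fixed point of $\Phi$ we have $g_a\ge0$, $z_a>0$ and $w_i=u_i$, and $(u_1,u_2)$ is a smooth positive solution of \eqref{proj}. In the chart of $a\in\T_i$,
\begin{gather}
\|f_a\|_N\ls\e^{2/N},\qquad\|\phi_a\|_1+|\alpha_a|\ls\e^2,\qquad\|E_a-\gamma'R_a\|_1=\e^2\Or,\label{post}\\
|u_i-1|+|\nabla u_i|\ls\e^2\quad\text{in }\Omega_a(1/4).\label{body}
\end{gather}
\end{lemma}

\begin{proof}
Now $\tilde\phi_a=\phi_a$. The first bound in \eqref{post} follows from \eqref{self}, and it gives $\|\phi_a\|_\infty\ls\e^{2/N}$. By \eqref{weak} and \eqref{E},
$$\|\phi_a\|_1+|\alpha_a|\le o(1)\|\phi_a\|_1+\rho^{-C}\e^2,$$
which gives the second bound. The third follows from \eqref{E}, since $1<\frac{1+p}2<p$.

The fixed point equation says that
\begin{equation}\label{ga}
g_a=\gamma\chi_a(u_i)_+^{2p-1}+h_a,
\end{equation}
so $-\Delta u_i+V_iu_i=\gamma(u_i)_+^{2p-1}+\sum_{b\in\T_i}h_b$. In $\Omega_a(1/8)$, Lemma \ref{geo} gives $W_i-1\ls\e^2$, $W_{i'}\ls\e$, $V_i\ls|\beta|\e^p\ls\e^2$, and $h_b=0$ for $b\ne a$. Hence $|\Delta_\Sp(u_i-1)|\le C|u_i-1|+\rho^{-C}\e^2$ there. Since $\|u_i-1\|_1\ls\e^2$, interior estimates give \eqref{body}. In particular the first term of \eqref{ga} dominates on $A_a$. Thus $g_a\ge0$ and $g_a\not\equiv0$, and the remaining claims follow.
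\end{proof}

\section{Balancing via the Pohozaev identity}

Fix $a\ne o$ and let $b=a^-$. We work in the chart of $b$, with $\e=\e_a$, $\ell=\ell_a$, $\rho=\rho_b$, and $\theta_c=\theta_{bc}$ for $c\sim b$. Let $u$ be the component to which $b$ belongs and $v$ the other one. We write $W_u,V_u,\beta_u$ and $W_v,V_v,\beta_v$ accordingly.

Put $\beta_*=\beta_v$ if $N=4$ and $\beta_*=0$ otherwise. Let $\Gamma$ be the Green function of $P+\beta_*$. As a function of the geodesic distance $r$ it satisfies
\begin{equation}\label{green}
\Gamma(r)\asymp r^{2-N},\qquad-\Gamma'(r)\asymp(\pi-r)\,r^{1-N}.
\end{equation}
The second estimate follows by integrating $(\Gamma'\sin^{N-1}r)'=(\gamma+\beta_*)\Gamma\sin^{N-1}r$ from $r=\pi$. Define
$$m_c=\gamma\int U_c^{2p-1}\asymp q_{bc}\quad(c\sim b),\qquad H_a=\sum_{c\sim b,\ c\ne a}m_c\Gamma(\cdot,\theta_c).$$
The function $H_a$ depends only on the tree and its parameters.

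\begin{lemma}\label{bal}
Consider a fixed point of $\Phi$ at which $\alpha_c=0$ for all descendants $c$ of $a$.

{\rm(1)} The number $\alpha_a^0$ has the sign of $\mathcal R_a-\mathcal A_a$, where $\mathcal R_a\asymp|\beta|\e_a^{p-1}\ell_a$ and
$$C_*^{-1}H_a(\theta_a)\le\mathcal A_a\le C_*\Big(H_a(\theta_a)+\sum_{c^-=a}(1+|y_c|^2)^\dd\e_c\Big).$$

{\rm(2)} If $\alpha_a^0=0$ and $\alpha_a'\ne0$, then $\partial_e(H_a\circ\pi)(y_a)\le\e_a\Or$ for $e=\alpha_a'/|\alpha_a'|$.
\end{lemma}

\begin{proof}
Let $B$ be the cap of radius $\rho$ about $\theta_a$, and put $\Gamma_a=\Gamma(\cdot,\theta_a)$ and $\Theta=|\beta|\e^p\ell$. Then $\e^2\le C\Theta$ and $\log(1/\rho)=o(\ell)$. If $N=4$, admissibility and \eqref{prof} give
\begin{equation}\label{l7}
H_a+\sum_{c\sim b,\ c\ne a}U_c\le C\ell^7\e\quad\text{in }B.
\end{equation}

{\it Step 1.} We show that $\psi:=v-m_a\Gamma_a-H_a$ satisfies
\begin{equation}\label{vexp}
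|\psi|+|\nabla\psi|=\e\,\Or\quad\text{on }\partial B.
\end{equation}

The terms $z_c$ of $v$ with $d(b,c)\ge3$ have total $L^1$ norm $\ls\e^3$. For $c\sim b$ we have
$$(P+\beta_*)z_c=g_c-(V_v-\beta_*)z_c.$$
If $N\ne4$, then \eqref{kato} gives $\int V_vv=\gamma\int G(V_vv)\le C\ell_0^{-1}\int W_v=\e\,\Or$. If $N=4$, then $|z_b-1|\le1$ and $\|z_b-1\|_1\ls\e^2$, so
$$\|u-1\|_2\le\|z_b-1\|_2+C\sum_{d(b,c)\ge2}q_{bc}^{1/2}\ls\e.$$
Together with \eqref{L2} at the vertex $c$, this gives
$$\|(V_v-\beta_*)z_c\|_1\le C\|u-1\|_2\|W_uU_c\|_2\ls\e^2.$$
Next, by \eqref{post} and \eqref{prof},
$$\|g_c-\gamma U_c^{2p-1}\|_1\le C\|f_c\|_Nq_{bc}=\e\,\Or,\qquad\int U_c^{2p-1}|\theta-\theta_c|\ls\e^{1+1/\dd}.$$
Since $\|\Gamma(\cdot,\theta)-\Gamma(\cdot,\theta_c)\|_1\le C|\theta-\theta_c|$, we conclude that $\|\psi\|_1=\e\,\Or$.

In $\Omega_b(1/4)$ we have $v\ls\e$ and $(P+\beta_*)\psi=\gamma v^{2p-1}-(V_v-\beta_*)v$. The right-hand side is $\e\,\Or$. For $N=4$ this follows from \eqref{body}, and otherwise from $|\beta|\e^{p-1}\le C\e/\ell_0$. Interior estimates give \eqref{vexp}.

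\medskip{\it Step 2.} We write the Pohozaev identity in $B$ and evaluate the part due to $v$.

For a conformal Killing field $Y$ on $\Sp$ let $\Y w=Y\cdot\nabla w+\frac\dd N(\dv Y)w$. Then $Pw\,\Y w$ is the divergence of a vector field which is quadratic in $(w,\nabla w)$. Let $Q(w)$ be the flux of this field through $\partial B$. We use the dilation field $Y_0=-\nabla(\theta\cdot\theta_a)$ and, for unit $e\in\RN$, the rotation field
$$Y_e=(\theta\cdot\theta_a)\tilde e-(\theta\cdot\tilde e)\theta_a,\qquad\tilde e=d\pi(y_a)e.$$
Note that $\Y_01=\dd\,\theta\cdot\theta_a$ and $\Y_e1=0$.

By hypothesis and Lemma \ref{geo}(2), the only $h_c$ that can be nonzero in $B$ is $h_a$. Multiply the equations by $\Y v$ and $\frac{\beta_v}{\beta_u}\Y u$, and integrate over $B$. We get
\begin{equation}\label{poh}
\int h_a\,\Y v=F_v+\frac{\beta_v}{\beta_u}F_u,
\end{equation}
where
\begin{align*}
F_v&=Q(v)+\int_{\partial B}\Big(\frac{\beta_v}pu^pv^p-\frac\gamma{2p}v^{2p}\Big)Y\cdot\nu,\\
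F_u&=Q(u)-\frac\gamma{2p}\int_{\partial B}u^{2p}\,Y\cdot\nu.
\end{align*}
Let $\tilde Q(w)=Q(w)+\frac{\beta_*}2\int_{\partial B}w^2Y\cdot\nu$. By \eqref{body} and \eqref{vexp},
$$F_v=\tilde Q(m_a\Gamma_a+H_a)+\e^2\Or.$$
For $w$ smooth in $\overline B$,
$$\tilde Q(w)=\int_B(P+\beta_*)w\,\Y w+\frac{\beta_*}N\int_Bw^2\dv Y.$$
We apply this identity to $H_a$, its polarized form to the pair $(\Gamma_a,H_a)$, and its analogue on $\Sp\setminus B$ to $\Gamma_a$. This shows that $\tilde Q(m_a\Gamma_a+H_a)$ equals
$$m_a\Y H_a(\theta_a)+\frac{\beta_*}N\Big[\int_B(2m_a\Gamma_aH_a+H_a^2)\dv Y-m_a^2\int_{\Sp\setminus B}\Gamma_a^2\dv Y\Big].$$
The last term vanishes unless $N=4$ and $Y=Y_0$. In that case it is $O(\e^2\log(1/\rho))$ by \eqref{l7}. Hence
\begin{equation}\label{Fv}
F_v=\begin{cases}\dd\,m_aH_a(\theta_a)+o(\Theta)&\text{for }Y_0,\\ m_a\,\partial_e(H_a\circ\pi)(y_a)+\e^2\Or&\text{for }Y_e.\end{cases}
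\end{equation}

{\it Step 3.} We evaluate $F_u$.

The functional $w\mapsto\int_B(Pw-\gamma w^{2p-1})\Y w$ depends only on $(w,\nabla w)$ on $\partial B$, equals $F_u$ at $w=u$, and vanishes at $w=1$. Linearizing it at $1$ and using \eqref{body}, we find
$$F_u=\int_B\Y1\,(P-\gamma')(u-1)+\e^2\Or.$$
In particular $F_u=\e^2\Or$ for $Y_e$. Now let $Y=Y_0$, so that $\Y1=\dd+O(\rho^2)$ in $B$. In $B$ we have
$$(P-\gamma')(u-1)=(E_b-\gamma'R_b)+\sum_cPz_c-V_uz_b,$$
where $c\ne b$ runs over the vertices at even distance from $b$. The first term is negligible by \eqref{post}.

Integrating $Pz_c+V_uz_c=g_c$ over $\Sp$ gives
$$\|Pz_c\|_1\le2\int g_c\le C_*q_{bc},\qquad0\le\int Pz_c=\gamma\int z_c\le C_*q_{bc}.$$
So the vertices with $d(b,c)\ge4$ contribute $\e^2\Or$. Let $d(b,c)=2$. By \eqref{ga} and Lemma \ref{geo}(3), $g_c\ls U_c^{2p-1}$. On a set where $U_c\ls\e^2$, the integral of $|Pz_c|\le g_c+2V_uU_c$ is therefore $\e^2\Or$, by \eqref{weak}. By Lemma \ref{geo}(2), this applies to $B$ if $c$ is not a child of $a$, and to $\Sp\setminus B$ if it is. For the children of $a$ we have
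$$q_{bc}\le(1+o(1))\e\,\e_c(1+|y_c|^2)^\dd,\qquad\rho^2\sum_{c^-=a}q_{bc}=o(\e^2).$$
Altogether,
\begin{equation}\label{Fu}
F_u=\dd\gamma\sum_{c^-=a}\int z_c-(\dd+o(1))\int_BV_uz_b+o(\Theta).
\end{equation}

We claim that $\int_BV_uz_b\asymp\Theta$. Let $Z=\{D_a>\frac18\}\cup\{D_b>\frac18\}$. Outside $Z$, \eqref{RD} gives $u\asymp z_b\asymp1$ and $v\asymp U_a$, so $V_uz_b\asymp|\beta|U_a^p$. By \eqref{weak}, each of the two sets forming $Z$ has, in its own chart, measure $\ls\e^{2p}=(\e^{1/\dd})^N$. Using \eqref{prof} and rearrangement in the respective chart, we obtain
$$\int_{Z\cup(\Sp\setminus B)}U_a^pU_b^p\le C\e^p\log(1/\rho)=o(\e^p\ell).$$
By \eqref{std}, it follows that $\int_{B\setminus Z}V_uz_b\asymp\Theta$.

It remains to check that the integral over $B\cap Z$ is $o(\Theta)$. If $N=4$, then $V_uz_b\le CW_v^2$, and by \eqref{l7},
$$\|W_v\|_{L^2(B\cap Z)}\le\|U_a\|_{L^2(Z)}+C\ell^7\rho^2\e+C\sum_{d(b,c)\ge3}q_{bc}^{1/2}=o(\e\sqrt\ell).$$
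If $N\ne4$, then $V_uz_b\le2V_uW_u$. Lemma \ref{geo}(4) and \eqref{far} bound the integral by
$$C|\beta|\Big(\int_ZU_a^p+\sum_{c\sim b,\ c\ne a}\int_BU_c^p\Big)+\e^2\Or=o(\Theta).$$
This proves the claim.

\medskip{\it Step 4.} We evaluate the left-hand side of \eqref{poh}.

It is conformally invariant, and we compute it in the variable $y=(x-\xi_a)/\la_a$. On $\operatorname{supp}\eta$, up to $o(1)$ in $C^1$, the field $Y_0$ is $y\cdot\nabla$, the field $\frac{\la_a}{\la_b}Y_e$ is $\partial_e$, and the rescaled $v$ is $U=U_o$ by \eqref{body}. We have $y\cdot\nabla U+\dd U=-\dd U\theta^0$ and $\partial_eU=-\dd U\,\theta'\cdot e$, and $\eta$ is radial. Hence there are $C_1,C_2>0$, depending only on $N$ and $\eta$, with
\begin{equation}\label{mult}
\begin{aligned}
\int h_a\Y_0v&=-C_1\alpha_a^0+o(|\alpha_a|),\\
\frac{\la_a}{\la_b}\int h_a\Y_ev&=-C_2\,\alpha_a'\cdot e+o(|\alpha_a|).
\end{aligned}
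\end{equation}
The second identity, \eqref{poh} and \eqref{Fv} prove (2). They also give $|\alpha_a'|\le o(|\alpha_a^0|)+\e^2\Or$. The first identity then becomes
$$(C_1+o(1))\alpha_a^0=\e(\mathcal R_a-\mathcal A_a),$$
where
$$\e\mathcal A_a=\dd\,m_aH_a(\theta_a)+\dd\gamma\frac{\beta_v}{\beta_u}\sum_{c^-=a}\int z_c,\qquad\e\mathcal R_a=\dd\frac{\beta_v}{\beta_u}\int_BV_uz_b+o(\Theta).$$
This proves (1).
\end{proof}

\section{Non-removable singularity}

In this section we prove Theorem \ref{th1}. Write $\RN=\mathbb C\times\R e_3\times\R^{N-3}$, let $k$ be a large integer and put $\zeta=e^{2\pi i/k}$. Let $\mathcal O$ be the group generated by multiplication by $\zeta$, complex conjugation, the reflection of $e_3$, and $O(N-3)$.

Given integers $J_1,J_2,\ldots\ge2$, we define trees $\T^n$, $n\ge1$, on which $\mathcal O$ acts.
\begin{itemize}
\item The \emph{spine} is a path $o=s_0,s_1,\dots,s_n$ with $y_{s_j}=0$.
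\item For $1\le j<n$, two \emph{branches} are attached to $s_j$. They are paths with $J_j$ vertices each, and they are mirror images of one another. Their first vertices have positions $\pm re_3$ with $r>0$. Every later vertex has a position $re_3$ with $r\in[-1,1]$. Vertices of the spine and of the branches are called \emph{axial}.
\item A \emph{ring} consists of $k$ leaves with a common parent and positions $(R\zeta^j,he_3,0)$, where $h=0$ if the parent is on the spine. If $N=4$, only the root carries a ring. If $N\ne4$, every axial vertex carries one.
\end{itemize}

All parameters are taken $\mathcal O$-equivariant. For each orbit of vertices $a\ne o$ there will be one scale parameter $t_a$, ranging over a compact interval. If $a$ is not on the spine, $y_a$ will range over a segment or a disc $K_a$. The set $K_a$ has nonempty interior in the subspace fixed by the stabilizer of $a$.

\begin{lemma}\label{box}
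Under \eqref{H}, the number $k$ and the ranges of the parameters can be chosen, independently of $n$ and $(J_j)$, with the following properties. All the trees are admissible, with $\ell_0$ as large as required in Sections 2--4. Moreover, whatever the values of the other parameters:
\begin{itemize}
\item[{\rm(S)}] the bounds in Lemma \ref{bal}(1) force $\mathcal R_a>\mathcal A_a$ at one fixed end of the range of $t_a$, and $\mathcal R_a<\mathcal A_a$ at the other end;
\item[{\rm(P)}] if $y_a\in\partial K_a$ and $e$ is the outer unit normal, then $\partial_e(H_a\circ\pi)(y_a)\ge\rho_a^C\e_a$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b=a^-$. We use \eqref{green} and the following computation. If $y$ and $y'$ are distinct points of one ring, then the gradient of $\log|\pi(y)-\pi(y')|^2$ with respect to the coordinates $(R,h)$ of $y$ is
\begin{equation}\label{ring}
\frac1{1+R^2+h^2}\Big(\frac{1-R^2+h^2}R,\,-2h\Big).
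\end{equation}

{\bf Case 1.} $N=4$.

Let $\Lambda=2$. We choose $M$ large and then $k$ large. Every $t_a$ ranges over $[1/M,M]$, and
$$\e_a=\begin{cases}e^{-t_ak^2}&\text{on the ring},\\ t_ak\,\e_o/\ell_o&\text{for }a=s_1,\\ t_a\e_b/\ell_b&\text{otherwise}.\end{cases}$$
We let $R\in[\frac12,2]$, and $r\in[\ell_b^{-1/3},1]$ for the first vertex of a branch. For large $k$, the number $\e_o$ is the value on the ring, $\ell_0=\ell_o\ge k^2/M$, and (I) holds.

We have $\mathcal R_a\asymp\e_a\ell_a$, and the sum over the children in the bound for $\mathcal A_a$ is $O(M\e_a/\ell_a)$. Furthermore:
\begin{itemize}
\item on the ring, $H_a(\theta_a)\asymp\e_a\sum_{j=1}^{k-1}|1-\zeta^j|^{-2}\asymp k^2\e_a$;
\item for $a=s_1$, $H_a(\theta_a)\asymp k\e_o$;
\item otherwise $H_a(\theta_a)\asymp\e_b$, since $b^-$ contributes this amount and the siblings of $a$ contribute $O(M\e_b\ell_b^{-1/3})$.
\end{itemize}
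In each case $\mathcal R_a/\mathcal A_a\asymp t_a$, which gives (S) for large $M$.

On the ring, \eqref{ring} shows that at $R=\frac12$ and at $R=2$ the other ring vertices contribute at least $C_*^{-1}k^2\e_a$ to the outer derivative. The vertex $s_1$ contributes $O(\e_a)$. For a later vertex of a branch, $H_a=m_{b^-}\Gamma(\cdot,\mathsf n)$, whose outer derivative at $r=\pm1$ is $\asymp\e_b$.

Now let $a$ be the first vertex of a branch. At $r=1$, the vertex $b^-$ contributes $\asymp\e_b$ and the siblings contribute $O(M\e_b/\ell_b)$. At $r=\ell_b^{-1/3}$, the vertex $b^-$ contributes $O(r\e_b)$ and the mirror image of $a$ contributes a positive amount. The sibling on the spine contributes at least
$$C_*^{-1}\frac{\e_b}{M\ell_b}\,r^{-3}=\frac{\e_b}{C_*M}.$$
This proves (P) for large $k$.

\medskip{\bf Case 2.} $N\ne4$.

Put
$$\kappa=\sum_{j=1}^{k-1}|1-\zeta^j|^{2-N},\quad X=\kappa^{\frac1{p-2}},\quad X'=(kX)^{\frac1{p-1}},\quad r_0=\frac{X'}{X\sqrt{k\kappa}}.$$
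As $k\to\infty$ we have $\kappa/k\to\infty$ and $X'/X=(k/\kappa)^{1/(p-1)}\to0$. We choose $M$, $M'$, $L$, $k$ large, in this order, and set
$$\e_a=\begin{cases}t_aX\be,\quad t_a\in[1/M,M],&\text{on rings},\\ t_aX'\be,\quad t_a\in[1/M',M'],&\text{for axial }a.\end{cases}$$
On rings we require $(R-1)^2+h^2\le r_0^2$. For the first vertex of a branch we let $r\in[1/L,L]$. We then fix $\Lambda$ so that (II) holds, and finally take $\be$ small. This last requirement determines $\beta_0$.

We have $\mathcal R_a\asymp\be(\e_a/\be)^{p-1}$. All axial vertices together contribute at most $C(M',L)X'\be$ to the upper bound for $\mathcal A_a$, and this is negligible compared with $X\be/M$ for large $k$.

For $a$ on a ring it follows that $\mathcal A_a\asymp t_a\kappa X\be$. Since $X^{p-1}=\kappa X$, we get $\mathcal R_a/\mathcal A_a\asymp t_a^{p-2}$. As $p\ne2$, (S) holds for large $M$. For axial $a$, the rings at $b$ and at $a$ give
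$$(C_*M)^{-1}kX\be\le\mathcal A_a\le C_*MkX\be,\qquad\text{while}\qquad\mathcal R_a\asymp t_a^{p-1}kX\be.$$
So (S) holds for large $M'$.

The vector \eqref{ring} equals $-(R-1,h)+O(r_0^2)$. For $a$ on a ring and $y_a\in\partial K_a$, the other vertices of that ring therefore contribute at least
$$(C_*M)^{-1}\kappa Xr_0\be=(C_*M)^{-1}\sqrt{\kappa/k}\,X'\be$$
to the outer derivative. The axial neighbours of $b$ contribute $O(M'X'\be)$, so (P) holds for large $k$.

For axial $a$ we differentiate with respect to arc length on the great circle containing $\pi(\R e_3)$. The ring at $b$ lies within $O(r_0)$ of the subspace orthogonal to this circle. It thus contributes only
$$O(MkXr_0\be)=O\big(M\sqrt{k/\kappa}\,X'\be\big).$$
For a later vertex of a branch, $b^-$ contributes at least $X'\be/(C_*M')$ at $r=\pm1$. For a first vertex at $r=1/L$, the sibling on the spine contributes at least $L^{N-1}X'\be/(C_*M')$. The mirror image contributes a positive amount, and $b^-$ contributes $O(M'X'\be)$. At $r=L$ the same holds with the roles of the two poles exchanged. Thus (P) holds for large $L$ and $k$.
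\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
{\it Step 1.} We solve \eqref{ns} for each finite tree $\T^n$.

Write $K_a$ as the image of a fixed unit segment or disc under a dilation and a translation, and let $\omega_a$ be the point corresponding to $y_a$. The parameters $(t_a,\omega_a)$ then range over a fixed compact convex set.

We restrict $\Phi$ to the $\mathcal O$-equivariant elements of $\mathcal X$, which it preserves. For these, $\alpha_a'$ is fixed by the stabilizer of $a$. So $\alpha_a'$ is parallel to $K_a$, and it vanishes on the spine. Let $\sigma_a=1$ if $\mathcal R_a>\mathcal A_a$ at the upper end of the range of $t_a$, and $\sigma_a=-1$ otherwise. We combine $\Phi$ with the maps
$$t_a\mapsto\Pi(t_a-\sigma_a\alpha_a^0),\qquad\omega_a\mapsto\Pi(\omega_a+\alpha_a'),$$
where $\Pi$ is the nearest point projection onto the respective range. By Schauder's theorem the combined map has a fixed point.

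We show that all $\alpha_a$ vanish there, by induction from the leaves. Let $a\ne o$, and suppose that the multipliers of its descendants vanish. If $\alpha_a^0\ne0$, then either $t_a$ is at the upper end and $\sigma_a\alpha_a^0<0$, or $t_a$ is at the lower end and $\sigma_a\alpha_a^0>0$. Both alternatives contradict (S) and Lemma \ref{bal}(1). Hence $\alpha_a^0=0$. If $\alpha_a'\ne0$, then $y_a\in\partial K_a$ and $\alpha_a'$ points along the outer normal. This contradicts (P) and Lemma \ref{bal}(2).

At the root, $\alpha_o'=0$ by symmetry. The Pohozaev identity on the whole sphere for the field $x\cdot\nabla$ gives $\int h_o(x\cdot\nabla u_1+\dd u_1)=0$. As in \eqref{mult}, this forces $\alpha_o^0=0$.

We have thus obtained a positive solution $(u_1^n,u_2^n)$ of \eqref{ns} which is smooth on the sphere. By Lemma \ref{basic} and \eqref{body}, it satisfies
\begin{equation}\label{two}
u_i^n\le2W_i,\qquad u_i^n\ge\tfrac12U_a\ge C^{-1}\la_a^{-\dd}\quad\text{on }A_a\quad(a\in\T_i^n).
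\end{equation}
If $N\ne4$, we also have $u_i^n\ge W_i/2$.

\medskip{\it Step 2.} We choose the lengths $J_j$.

The parameters of $s_1,\dots,s_j$ and of the first vertices of the branches at $s_j$ lie in a compact set that does not depend on $n$ or on the lengths. So there is $d_j>0$, also independent of these, such that
$$A_a\subset\{d_j\le|x|\le2^{-j}\}$$
for every vertex $a$ of the branches at $s_j$. The last two vertices of such a branch belong to different components, and they have $\la_a\le2^{-J_j}$. By \eqref{two}, we can fix $J_j$ so large that for all $n>j$,
\begin{equation}\label{big}
\max_{d_j\le|x|\le2^{-j}}u_i^n\ge j\max_{[d_j,1]}\varphi,\qquad i=1,2.
\end{equation}

{\it Step 3.} We let $n\to\infty$.

Each vertex has at most $k+3$ children, and $\la_a^\dd\le Ce^{-\ell_0}\la_{a^-}^\dd$. Hence $\sum_a\la_a^\dd\le C$ uniformly in $n$. Given $d>0$, choose $j$ so large that all descendants of $s_j$ have their centres in $B_{d/2}$. Their bubbles add up to at most $C|x|^{2-N}$ in $\{|x|\ge d\}$. The remaining vertices are finite in number, and their scales are bounded below independently of $n$.

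In the chart of the root, the $u_i^n$ are therefore locally uniformly bounded in $\Sp\setminus\{\pi(0)\}$. A subsequence converges there in $C^2_{loc}$ to a nonnegative solution $(u_1,u_2)$ of \eqref{ns}. By \eqref{big}, $u_i/\varphi(|x|)$ is unbounded as $x\to0$ for $i=1,2$.

Both components are positive on $\Sp\setminus\{\pi(0)\}$. For $N=4$ this follows from the strong maximum principle, and otherwise from $u_i^n\ge W_i/2$. In particular the Kelvin transform is smooth and positive in $\RN$. Each $(u_1^n,u_2^n)$ is smooth at the origin and so has zero Pohozaev invariant. This passes to the limit.

Finally, $U_a\le(2\la_a)^\dd|x-\xi_a|^{2-N}$, and the average of $|x-\xi_a|^{2-N}$ over $\partial B_r$ is at most $r^{2-N}$. So \eqref{two} gives $\bar u_i\le C|x|^{2-N}$. Undoing the normalization \eqref{ns} completes the proof.
\end{proof}

\section{Strong repulsion in high dimensions}

\begin{proof}[Proof of Theorem \ref{th2}]
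Here $1<p<2$. For a solution of \eqref{sys} put $\mathcal M=|\beta|^{1/2}(u+v)^{1/\dd}$.

{\it Step 1.} We show that there is $C=C(N,\mu_1,\mu_2)$ such that $|x|\mathcal M(x)\le C$ whenever $\beta\le-C$.

Otherwise there are $\beta_n\to-\infty$ and solutions with $\sup|x|\mathcal M_n(x)>2n$. The doubling lemma \cite[Lemma 5.1]{PQS} gives points $x_n$ such that $|x_n|\mathcal M_n(x_n)>2n$ and $\mathcal M_n\le2\mathcal M_n(x_n)$ in the ball of radius $n/\mathcal M_n(x_n)$ about $x_n$. Rescale this ball to $B_n$, and divide the solution by the value of $u+v$ at $x_n$. We obtain $u_n,v_n>0$ with $u_n+v_n\le2^\dd$, $(u_n+v_n)(0)=1$ and
$$\Delta u_n=u_n^{p-1}v_n^p-\frac{\mu_1}{|\beta_n|}u_n^{2p-1},\qquad\Delta v_n=v_n^{p-1}u_n^p-\frac{\mu_2}{|\beta_n|}v_n^{2p-1}.$$
A subsequence converges locally to a pair $(u_\infty,v_\infty)$ of bounded nonnegative subharmonic functions in $\RN$.

The averages over $B_R$ of a bounded subharmonic function tend to its supremum as $R\to\infty$. If neither limit function vanished identically, we would therefore have $\int_{B_R}\Delta u_\infty\ge cR^N$ for some $c>0$ and all large $R$. But testing with a cut-off function bounds this integral by $CR^{N-2}$. So we may assume that $v_\infty\equiv0$. Then $u_\infty$ is bounded and harmonic, and hence $u_\infty\equiv1$.

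For large $n$ it follows that $\Delta v_n\ge\frac12v_n^{p-1}$ in $B_1$, while $v_n\to0$ uniformly there. For small $A>0$, the function $A|y|^{2/(2-p)}$ is a supersolution of $\Delta w=\frac12w^{p-1}$. Comparison gives $v_n(0)=0$, a contradiction.

\medskip{\it Step 2.} Let $w=u+v$. By Step 1, $w\le C|x|^{-\dd}$ and
$$-\Delta w\le\max\{\mu_1,\mu_2\}\,w^{2p-1}\le\frac C{|\beta|}\frac w{|x|^2}<\frac{3\dd^2}4\frac w{|x|^2}$$
if $|\beta|$ is large. The function $\psi=|x|^{-\dd/2}+|x|^{-3\dd/2}$ solves $-\Delta\psi=\frac{3\dd^2}4|x|^{-2}\psi$. Moreover $w/\psi\to0$ at the origin and at infinity. Hence $w/\psi$ attains a positive maximum, which contradicts the strict inequality above.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth, {\it Comm. Pure Appl. Math.} 42 (1989), 271--297.

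\bibitem{COS} R. Caju, J. M. do \'O and A. Silva Santos, Qualitative properties of positive singular solutions to nonlinear elliptic systems with critical exponent, arXiv:1803.04226.

\bibitem{CDMP} I. Ceresa Dussel, M. Medina and A. Pistoia, Weakly competing bubbles for a critical elliptic system in higher dimensions, arXiv:2611.27737.

\bibitem{CMP} H. Chen, M. Medina and A. Pistoia, Segregated solutions for a critical elliptic system with a small interspecies repulsive force, arXiv:2203.10990.

\bibitem{ChenLi} W. Chen and C. Li, Classification of positive solutions for nonlinear differential and integral systems with critical exponents, {\it Acta Math. Sci. Ser. B} 29 (2009), 949--960.

\bibitem{CL} Z. Chen and C.-S. Lin, Removable singularity of positive solutions for a critical elliptic system with isolated singularity, {\it Math. Ann.} 363 (2015), 501--523.

\bibitem{CWY} Z. Chen, J. Wei and H. Yang, Delaunay solutions of the critical Yamabe system in four dimensions, arXiv:2612.03413.

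\bibitem{CYY} Z. Chen, H. Yang and J. Yu, Qualitative analysis of positive singular solutions for a critical elliptic system in a punctured ball, arXiv:2606.26517.

\bibitem{CP} M. Clapp and A. Pistoia, Existence and phase separation of entire solutions to a pure critical competitive elliptic system, arXiv:1708.09701.

\bibitem{FMP} A. J. Fern\'andez, M. Medina and A. Pistoia, Blowing-up solutions to competitive critical systems in dimension 3, {\it Rev. Mat. Iberoam.}

\bibitem{GKS} M. Ghergu, S. Kim and H. Shahgholian, Isolated singularities for semilinear elliptic systems with power-law nonlinearity, arXiv:1804.04291.

\bibitem{GLW} Y. Guo, B. Li and J. Wei, Entire nonradial solutions for non-cooperative coupled elliptic system with critical exponents in $\R^3$, {\it J. Differential Equations} 256 (2014), 3463--3495.

\bibitem{GL} Y. Guo and J. Liu, Liouville type theorems for positive solutions of elliptic system in $\RN$, {\it Comm. Partial Differential Equations} 33 (2008), 263--284.

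\bibitem{HJWXZ} Z.-C. Han, Q. Jiang, H.-Y. Wang, J. Xiong and L. Zhang, Isolated singularities of solutions to the Yamabe equation in higher dimensions I, II, arXiv:2609.28323, arXiv:2610.24703.

\bibitem{MP} R. Mazzeo and F. Pacard, Constant scalar curvature metrics with isolated singularities, {\it Duke Math. J.} 99 (1999), 353--418.

\bibitem{PST} A. Pistoia, N. Soave and H. Tavares, A fountain of positive bubbles on a Coron's problem for a competitive weakly coupled gradient system, arXiv:1812.04280.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I, {\it Duke Math. J.} 139 (2007), 555--579.

\bibitem{Schoen} R. Schoen, The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation, {\it Comm. Pure Appl. Math.} 41 (1988), 317--392.

\bibitem{TZ} S. Taliaferro and L. Zhang, Arbitrarily large solutions of the conformal scalar curvature problem at an isolated singularity, {\it Proc. Amer. Math. Soc.} 131 (2003), 2895--2902.

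\bibitem{TVY} H. Tavares, G. Verzini and J. Yu, On the emergence of dead cores in elliptic systems with sublinear competitive interactions, arXiv:2607.25943.

\end{thebibliography}

\end{document}
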